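# Restarted Weighted Markov Chains: Reconstructing Every Visible Solution of a Global Fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global fit of LHC data has to find all competing solutions and give each its correct weight. The weighted Markov chains of SFitter address this task without a guarantee, and their original potential can need a number of steps exponential in the number $d$ of parameters. We construct a weighted Markov chain which learns its potential and its proposals, and prove that its cost is polynomial. It finds and integrates every convex basin of $\chi^2$ that keeps a fraction $1/K$ of the likelihood at all temperatures. Up to logarithms, a relative error $\varepsilon$ takes $K^3d^5(d^{3/2}+\varepsilon^{-2})$ evaluations of $\chi^2$. Nothing is assumed about the rest of the landscape. No starting point, smoothness or condition number is needed.

## 1 Introduction

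LHC measurements rarely fix the parameters of a Lagrangian uniquely. In the MSSM, sign choices and different assignments of the neutralino states give separate solutions of similar quality [1,2]. Each has its own strongly correlated errors. Between them lie spurious minima, kinks from kinematic endpoints, and regions without a physical spectrum.

Rauch, Lafaye, Plehn and Zerwas [1] explore such landscapes with a weighted Markov chain in the potential $1/\chi^2$. From it they extract a list of best-fitting points, Bayesian maps and profile likelihoods. Later fits use nested sampling [3], differential evolution [4] or neural importance sampling [5]. These methods are validated numerically. They come with no bound on the effort needed to find a given solution and determine its weight.

Such bounds exist in the mathematical literature, but they constrain the whole landscape. Typically $\chi^2$ must be nearly convex everywhere, or the chain must mix quickly inside every mode. The bounds for several modes also grow as a power of the condition number of the modes.

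Here we remove both restrictions. The guarantee for a solution depends only on its own basin and on the share of the likelihood which that basin carries. The remainder may be any measurable function and may trap the chain for arbitrarily long times. To our knowledge this is the first polynomial bound under such a hypothesis. Section 2 describes the method, Section 3 proves the bound, and Section 4 derives the three outputs of a fit. All results are analytic.

## 2 Tools and Techniques

The parameters $\theta$ range over a box $\Omega\subset\mathbb R^d$, $d\ge2$, rescaled to unit volume. We can evaluate a Borel function $\chi^2(\theta)\in[0,\infty]$, which is infinite outside $\Omega$ and at unphysical points. We choose inverse temperatures $0<\beta_1<\dots<\beta_m$ with $\beta_{\ell+1}\le(1+d^{-1/2})\beta_\ell$, so that $m=O(1+\sqrt d\,\log(\beta_m/\beta_1))$ levels suffice. The tempered likelihoods and their integrals are

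$$L_\ell=e^{-\beta_\ell\chi^2/2},\qquad Z_\ell=\int L_\ell .$$

A *basin* is any convex Borel function $g:\mathbb R^d\to[0,\infty]$ with $g\ge\chi^2$. For instance, if $\chi^2$ is convex on a convex region around a solution, we may take $g=\chi^2$ there and $g=\infty$ elsewhere. We write

$$\rho_\ell=e^{-\beta_\ell g/2}\le L_\ell,\qquad \zeta_\ell=\int\rho_\ell,\qquad p_\ell=\rho_\ell/\zeta_\ell .$$

For an integer $K\ge1$, the basin is *$K$-visible* if

$$\zeta_1\ge\frac1K\qquad\text{and}\qquad \zeta_\ell\ge\frac{Z_\ell}{K}\quad\text{for all }\ell. \tag{1}$$

If $\chi^2$ is bounded on $\Omega$ and $\beta_1\le1/\sup_\Omega\chi^2$, then $Z_1\ge1/2$, and the first condition follows from the second after doubling $K$. The algorithm is given $K$, but nothing about $g$.

Each level receives a normalisation $z_\ell>0$ and a list of points $A_\ell$, its *archive*. When the first $r$ levels have been set up, the potential is

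$$V(\theta)=1+\sum_{\ell=1}^r\frac{L_\ell(\theta)}{z_\ell}. \tag{2}$$

The chain runs in independent *tours*, each starting from a uniform point of $\Omega$. In every step the current point $\theta$ is recorded. With probability $1/V(\theta)$ the tour then ends, and with probability $L_\ell(\theta)/(z_\ell V(\theta))$ it makes a move of level $\ell$. For this move we draw $y$ uniformly from $A_\ell$ and $u$ from the Breit–Wigner density $b(u)=\sigma/[\pi(\sigma^2+u^2)]$. The proposal and its acceptance probability are

$$S_y^u\theta=y+e^{-u}(\theta-y),\qquad \min\left\{1,\ \frac{e^{-ud}L_\ell(S^u_y\theta)}{L_\ell(\theta)}\right\}. \tag{3}$$

After a rejection the chain stays at $\theta$. From $N$ tours we estimate the integral of a function $F$ by

$$\hat I[F]=\frac1N\sum_{\text{recorded }\theta}\frac{F(\theta)}{V(\theta)} . \tag{4}$$

For a failure probability $\delta\le1/2$ we set

$$n=\lceil C_1(d+\log(m/\delta))\rceil,\qquad \sigma=\frac1{7nd},\qquad T=\lceil C_2K^2mn^2d^2\log d\rceil , \tag{5}$$

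with sufficiently large universal constants $C_1,C_2$. The *learning phase* sets up the levels $\ell=1,\dots,m$ in turn:

1. Using the first $\ell-1$ levels, run $30n$ independent batches of $64T$ tours each.
2. Let $z_\ell$ be the median of the batch estimates $\hat I[L_\ell]$. Abandon the run if it vanishes.
3. From each batch draw $K$ recorded points independently, with probabilities proportional to $L_\ell/V$. If all these weights vanish, take any recorded points. The $30nK$ draws form $A_\ell$.

The *production run* consists of $N=\lceil8T/\varepsilon^2\rceil$ new tours with all $m$ levels. Each step costs one evaluation of $\chi^2$ and $O(d+m)$ further operations.

The individual ingredients are known. Mixing temperatures is simulated tempering [6], tours from the hottest level are its regenerative form [7], and the weights in (4) follow Ferrenberg and Swendsen [8], as in [1]. Equation (3) is the stretch move of Goodman and Weare [9]. Proposals from an archive were used in [10]. The temperature spacing is that of Lovász and Vempala [11], and normalisations are learned level by level in [14].

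The closest earlier guarantees are the following. Annealing minimises and integrates in polynomial time when $\chi^2$ is convex [11], and minimises it when it is uniformly close to a convex function [12]. Woodard, Schmidler and Huber [13] bound the mixing of tempering by the worst mixing within a mode and by the persistence of the mode weights. Condition (1) is a persistence condition for a single mode.

Ge, Lee and Risteski [14] and Zhou [15] treat mixtures of translates of one smooth, strongly log-concave density. The sequential Monte Carlo bound of [16] allows different components, but needs a log-Sobolev inequality for each of them. Ref. [17] goes beyond mixtures under structural assumptions on the potential. Non-convex bodies can be sampled if they are star-shaped with a large convex core [18], or from a warm start under global isoperimetry and volume growth [19]. Slowly mixing chains are known to reach a local equilibrium [20], but this alone neither shows that a given basin is reached nor fixes its weight.

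## 3 Reconstructing a Basin

**Theorem.** *Let $\chi^2$ be arbitrary and let $g$ be a $K$-visible basin. There is an event of probability at least $1-\delta$, determined by the learning phase, on which the following hold.*

*(a) Every archive $A_\ell$ contains at least $n$ points with*
$$\chi^2\le g\le\inf g+12d/\beta_\ell .$$

*(b) Given the outcome of the learning phase, the production estimate $\hat I[F]$ is unbiased for every bounded $F$ on $\Omega$. If $0\le F\le\rho_\ell$ for some $\ell$, then*
$$\operatorname{Var}\hat I[F]\le\varepsilon^2\,\zeta_\ell\int F . \tag{6}$$

*(c) Given the event, the expected total number of evaluations of $\chi^2$ is*
$$O\!\left(K^3m^2n^2d^2\log d\;\big(mn+\varepsilon^{-2}\big)\right). \tag{7}$$

Up to logarithms of $d$, $1/\delta$ and $\beta_m/\beta_1$, the cost (7) is $K^3d^5(d^{3/2}+\varepsilon^{-2})$. The run does not depend on $g$. With $\delta$ replaced by $\delta/J$, a single run therefore treats any $J$ visible basins, however different their shapes.

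A simple example shows how little is assumed. Take $\chi^2=\min(g,f)$, where $g$ is convex and bounded on $\Omega$ and $f$ is any volume-preserving rearrangement of $g$. The function $f$ may consist of exponentially many scattered wells. Nevertheless $Z_\ell\le2\zeta_\ell$, so $g$ is 2-visible for $\beta_1\le1/\sup_\Omega g$.

The proof does not bound the mixing time. It expresses the error of a tour through a Dirichlet form, and this form can only decrease when everything except the basin is deleted. This is Rayleigh's monotonicity principle for electrical networks [21]. Related comparisons for mixtures appear in [14,16]. Below, $C$ denotes universal constants and $h$ a bounded Borel function, extended by zero outside $\Omega$.

**The error of a tour.** For $f\ge0$ define

$$\mathcal E_{f,y}(h)=\int_0^\infty\! du\,b(u)\int d\theta\,\min\{f(\theta),\,e^{-ud}f(S^u_y\theta)\}\,\big[h(\theta)-h(S_y^u\theta)\big]^2 . \tag{8}$$

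This expression is increasing in $f$ and homogeneous of degree one in $f$. The map $(\theta,u)\mapsto(S_y^u\theta,-u)$ is an involution with Jacobian $e^{-ud}$. Hence the move (3) is reversible for $L_\ell$. Positive and negative $u$ contribute equally to its Dirichlet form, which is therefore $\mathcal E_{L_\ell,y}$.

Let $P$ be the transition operator of one step of a tour, so that $P1=1-1/V$. It is symmetric for the scalar product $(h,h')_V=\int_\Omega hh'V$, and

$$D(h):=(h,(1-P)h)_V=\int_\Omega h^2+\sum_{\ell=1}^r\frac1{z_\ell|A_\ell|}\sum_{y\in A_\ell}\mathcal E_{L_\ell,y}(h). \tag{9}$$

Since $V$ is bounded, $G=\sum_{t\ge0}P^t$ converges in the supremum norm. For bounded $\phi$, the points $\theta_t$ of one tour satisfy

$$\mathbb E\sum_t\phi(\theta_t)=\int_\Omega G\phi=\big((1-P)1,\,G\phi\big)_V=\int_\Omega\phi V . \tag{10}$$

Thus (4) is unbiased, and the mean length of a tour is $\int_\Omega V$.

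Now let $F\ge0$, $\phi=F/V$, $h=G\phi$ and $Y=\sum_t\phi(\theta_t)$. We have $Y^2\le2\sum_t\phi(\theta_t)\sum_{s\ge t}\phi(\theta_s)$. The Markov property and (10) give

$$\mathbb EY^2\le2\int Fh=2D(h).$$

If $(\int Fh)^2\le QD(h)$, then $D(h)^2\le QD(h)$ and so $D(h)\le Q$. We have shown

$$\Big(\int Fh\Big)^2\le Q\,D(h)\ \text{ for all }h\qquad\Longrightarrow\qquad \operatorname{Var}\hat I[F]\le\frac{2Q}N . \tag{11}$$

**Consequences of convexity.** Neighbouring levels of the basin overlap, by an argument from [11]. Put $\zeta(\beta)=\int e^{-\beta g/2}$. The function $\beta g(x/\beta)$ is jointly convex in $(x,\beta)$. By Prékopa's theorem, which states that marginals of log-concave functions are log-concave, $\beta^d\zeta(\beta)=\int e^{-\beta g(x/\beta)/2}dx$ is log-concave in $\beta$. With $\beta_{\ell+1}=(1+\gamma)\beta_\ell$ and $\gamma^2\le1/d$ this gives

$$\int\frac{p_{\ell+1}^2}{p_\ell}=\frac{\zeta(\beta_\ell)\,\zeta((1+2\gamma)\beta_\ell)}{\zeta((1+\gamma)\beta_\ell)^2}\le\left[\frac{(1+\gamma)^2}{1+2\gamma}\right]^d\le e . \tag{12}$$

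Next fix a level and write $p=p_\ell\propto e^{-U}$ with $U=\beta_\ell(g-\inf g)/2$. We call a point *typical* if $U\le6d$. Integrating $e^{-U((x+x_0)/2)}\ge e^{-U(x)/2-U(x_0)/2}$ over $x$ and letting $U(x_0)\to0$ gives $\int e^{-U/2}\le2^d\int e^{-U}$. By Markov's inequality,

$$p(U>6d)\le(2e^{-3})^d<0.01 . \tag{13}$$

We also use two published facts about any log-concave probability density $p$ with covariance $\Sigma$. Klartag's Poincaré inequality [22] states that for locally Lipschitz $H$

$$\operatorname{Var}_pH\le C\log d\int p\ \nabla H^T\Sigma\,\nabla H . \tag{14}$$

Furthermore, every one-dimensional projection of $p$, scaled to unit variance, has density at most 1 [23].

**Stretch moves inside the basin.** We call $y_1,\dots,y_n$ a *frame* for $p$ if all these points are typical and, with $\bar y$ their mean,

$$\sum_i(y_i-\bar y)(y_i-\bar y)^T\succeq\frac n{2048}\,\Sigma . \tag{15}$$

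We show that every frame satisfies

$$\operatorname{Var}_ph\le\frac\tau n\sum_{i=1}^n\mathcal E_{p,y_i}(h),\qquad\tau=Cn^2d^2\log d . \tag{16}$$

For $a\in[0,\sigma]^n$ put $\alpha=\sum_ia_i\le1/(7d)$ and

$$X_a(x)=\frac{x+\sum_ia_iy_i}{1+\alpha}.$$

Convexity gives $U(X_ax)\le U(x)+6d\alpha$, and therefore

$$(1+\alpha)^{-d}\,p(X_ax)\ge p(x)/e . \tag{17}$$

In particular, the image of $p$ under $X_a$ has density at most $e\,p$.

Let the $a_i$ be independent with density $k(s)=(2/\sigma)\sin^2(\pi s/\sigma)$ on $[0,\sigma]$. Extended by zero, $k$ is continuously differentiable, and $\int k'^2/k=4\pi^2/\sigma^2$.

Fix $a'\in[0,\sigma]^n$ with $a'_i=0$ and sum $\alpha'$, and draw $s$ from $k$. With $e_i$ the $i$-th unit vector,

$$X_{a'+se_i}=S^u_{y_i}\circ X_{a'},\qquad e^u=1+\frac s{1+\alpha'} .$$

The variable $u$ lies in $[0,\sigma]$, where its density is at most $4/\sigma\le8\pi b(u)$. The map $S^u_{y_i}$ equals $X_{(e^u-1)e_i}$, with $e^u-1\le\sigma$. By (17), the minimum in (8) for $f=p$ is then at least $p(\theta)/e$. Changing variables to $\theta=X_{a'}x$ costs another factor $e$, so

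$$\int dx\,p(x)\,\mathbb E_s\big[h(X_{a'+se_i}x)-h(X_{a'}x)\big]^2\le8\pi e^2\,\mathcal E_{p,y_i}(h). \tag{18}$$

Define the smoothed function $H(x)=\mathbb E_a\,h(X_ax)$. We pass from $x$ to $X_ax$ by switching on $a_1,\dots,a_n$ one at a time. The Cauchy–Schwarz inequality and (18) give

$$\int p\,(h-H)^2\le Cn\sum_i\mathcal E_{p,y_i}(h). \tag{19}$$

To bound the gradient of $H$, take $t\in\mathbb R^n$ with $\sum_it_i=0$. Then $X_a(x+\sum_it_iy_i)=X_{a+t}(x)$, and hence

$$H\Big(x+\sum_it_iy_i\Big)=\int da\ h(X_ax)\prod_ik(a_i-t_i).$$

By (15) these shifts span $\mathbb R^d$, so $H$ is continuously differentiable. Differentiation at $t=0$ yields $\sum_it_i\,y_i\cdot\nabla H=\sum_it_ic_i$, where

$$c_i(x)=-\mathbb E_a\left[\big(h(X_ax)-h(X_{a-a_ie_i}x)\big)\frac{k'(a_i)}{k(a_i)}\right].$$

The subtracted term does not contribute, because it is independent of $a_i$ and $k'/k$ has mean zero. Cauchy–Schwarz and (18) give $\int p\,c_i^2\le C\sigma^{-2}\mathcal E_{p,y_i}(h)$.

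At a given $x$ choose $t_i=(y_i-\bar y)\cdot\nabla H(x)$. The derivative identity becomes $|t|^2=t\cdot c$, so $|t|^2\le|c|^2$. By (15), $|t|^2\ge(n/2048)\nabla H^T\Sigma\nabla H$. Inserting this into (14) gives

$$\operatorname{Var}_pH\le\frac{C\log d}{n\sigma^2}\sum_i\mathcal E_{p,y_i}(h). \tag{20}$$

Since $\operatorname{Var}_ph\le2\operatorname{Var}_pH+2\int p(h-H)^2$, equations (19) and (20) prove (16).

**From the prior to the basin.** We call level $\ell$ *good* if $\zeta_\ell/2\le z_\ell\le4Z_\ell$ and $n$ of the entries of $A_\ell$ form a frame for $p_\ell$. Suppose the first $r$ levels are good. By (1), the mean length of a tour is

$$1+\sum_{\ell\le r}\frac{Z_\ell}{z_\ell}\le1+2Km . \tag{21}$$

In (9) we keep only the frame points and replace $L_\ell$ by the smaller function $\zeta_\ell p_\ell$. This step removes the rest of the landscape from the problem. Using $\zeta_\ell/z_\ell\ge1/(4K)$, $|A_\ell|=30nK$ and (16), we obtain

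$$D(h)\ge\int_\Omega h^2+\frac1{120K^2\tau}\sum_{\ell\le r}\operatorname{Var}_{p_\ell}h . \tag{22}$$

Let $\langle h\rangle_\ell=\int p_\ell h$. Since $p_1\le1/\zeta_1\le K$, we have $\langle h\rangle_1^2\le K\int_\Omega h^2$. By (12) and Cauchy–Schwarz,

$$\big(\langle h\rangle_{\ell+1}-\langle h\rangle_\ell\big)^2\le e\operatorname{Var}_{p_\ell}h .$$

Summing the differences and applying Cauchy–Schwarz once more gives

$$\langle h\rangle_j^2\le(K+120\,e\,mK^2\tau)\,D(h)\le T\,D(h),\qquad j\le r+1 . \tag{23}$$

The last inequality fixes $C_2$. This bound reaches one level beyond those already set up. With (11) it implies

$$\operatorname{Var}\hat I[\rho_{r+1}]\le\frac{2T\zeta_{r+1}^2}N . \tag{24}$$

For $j\le r$ and $0\le F\le\rho_j$ we have $\int F\le\zeta_j$ and $\int F^2/p_j\le\zeta_j\int F$. Equations (22) and (23) then give

$$\Big|\int Fh\Big|\le|\langle h\rangle_j|\int F+\Big(\operatorname{Var}_{p_j}h\int\frac{F^2}{p_j}\Big)^{1/2}\le2\Big(T\,D(h)\,\zeta_j\int F\Big)^{1/2}.$$

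By (11), $\operatorname{Var}\hat I[F]\le8T\zeta_j\int F/N$. This proves (b) when all levels are good. Part (a) then also holds, because frame points are typical.

**Learning the next level.** Condition on a history in which levels $1,\dots,\ell-1$ are good. We show that level $\ell$ is good with probability at least $1-\delta/m$. We drop the index $\ell$.

For one batch put $\hat Z=\hat I[L]$ and $\hat\zeta=\hat I[\rho]\le\hat Z$. By (24) with $N=64T$ and Chebyshev's inequality, $\hat\zeta<\zeta/2$ has probability at most $1/8$. By unbiasedness and Markov's inequality, $\hat Z>4Z$ has probability at most $1/4$. Hence

$$\zeta/2\le\hat\zeta\le\hat Z\le4Z \tag{25}$$

holds with probability at least $5/8$. By Hoeffding's inequality, more than half of the $30n$ batches satisfy (25), except with probability at most $e^{-n/2}$. The median $z$ then lies in the required range.

The archive need not be a fair sample of $L$, but it contains a frame. To exhibit one we mark some of the draws, for the analysis only. In a batch with $0<\hat Z\le4Z$, mark each drawn point $\theta$ independently with probability

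$$\frac{\hat Z}{4K\zeta}\,\frac{\rho(\theta)}{L(\theta)},$$

which is at most 1 by (1). In other batches nothing is marked. Given a batch of the first kind, a draw is marked and lies in a set $B$ with probability $\hat I[\rho1_B]/(4K\zeta)$. Summing over the $K$ draws and using unbiasedness,

$$\Pr(\text{a first marked draw exists and lies in }B)\le p(B)/4 . \tag{26}$$

Under (25) each draw is marked with probability at least $1/(8K)$. Call a batch *successful* if it has a marked draw and its first marked draw is typical. By (13) and (26), this has probability at least

$$\tfrac58\big(1-e^{-1/8}\big)-\tfrac{0.01}{4}>\tfrac1{15}.$$

The expected number of successful batches exceeds $2n$. By the Chernoff bound there are at least $n$, except with probability at most $e^{-n/4}$. Condition on which batches are successful, and let $y_1,\dots,y_n$ be the first marked draws of the first $n$ of them. These points are typical, independent and identically distributed. By (26) their density is at most $4p$.

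By the bound on one-dimensional projections, every slab

$$\big\{\theta:\ |v\cdot\theta-c|\le\tfrac1{32}\sqrt{v^T\Sigma v}\big\},\qquad v\ne0,\quad c\in\mathbb R,$$

has probability at most $1/4$ under this law. Slabs are intersections of two half-spaces and form a class of VC dimension $O(d)$. For such a class, the Vapnik–Chervonenkis theorem [24] states that $C(d+\log(1/\delta'))$ independent points reproduce all probabilities to within $1/4$, except with probability $\delta'$. We take $\delta'=\delta/(3m)$. Then at least $n/2$ of the points lie outside each slab, and the choice $c=v\cdot\bar y$ gives (15).

For large enough $C_1$ the three failure probabilities add up to at most $\delta/m$. The argument includes $\ell=1$, where $r=0$. By induction, all levels are good with probability at least $1-\delta$, and this is the event in the theorem.

Finally, there are $1920\,mnT+\lceil8T/\varepsilon^2\rceil$ tours in total. Each has mean length at most (21) whenever the levels it uses are good. Conditioning on an event of probability at least $1/2$ at most doubles the resulting bound. This proves (c). ∎

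## 4 Likelihood Maps

The theorem applies directly to the RFit likelihood of [1],

$$\chi^2=\sum_i\left(\frac{\max\{0,\ |O_i-\bar O_i(\theta)|-\sigma_i^{\rm theo}\}}{\sigma_i^{\rm exp}}\right)^2 ,$$

which is convex in the predictions $\bar O_i$ of the measurements $O_i$. Every convex region on which the predictions are affine therefore defines a basin. The flat bottom of this function excludes strong convexity, which the theorem does not need. For nonlinear predictions, any convex function above $\chi^2$ may be used. We now derive the three outputs of a fit.

For *Bayesian maps* we include $\beta=1$ among the levels. Write the likelihood as $L=\sum_{j=1}^JF_j+R$, where $0\le F_j\le e^{-g_j/2}$ for $K$-visible basins $g_j$, and $R\ge0$ is a remainder. Run the algorithm with $\delta/J$. With probability at least $1-\delta$ over the learning phase, (6) and unbiasedness give, for every set $B$,

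$$\mathbb E\,\Big|\hat I[L1_B]-\int_BL\Big|\le\varepsilon\sum_j\int e^{-g_j/2}+2\int R . \tag{27}$$

If the basins have disjoint domains, the sum is at most the evidence $\int L$. The set $B$ may be a bin in two parameters, the neighbourhood of one solution, or a bin in a derived quantity such as the relic density.

For the *list of solutions* we choose a threshold $t\ge0$, for example the edge of a confidence region, and run on $\max(\chi^2,t)$. This prevents the global minimum from suppressing secondary ones at large $\beta$. Consider a basin with $\inf g\le t$ and

$$\operatorname{vol}\{g\le s\}\ge\frac1K\operatorname{vol}\{\chi^2\le s\}\qquad\text{for all }s\ge t. \tag{28}$$

The identity

$$\int e^{-\beta\max(g,t)/2}=\frac\beta2\int_t^\infty e^{-\beta s/2}\operatorname{vol}\{g\le s\}\,ds$$

and its analogue for $\chi^2$ show that $\max(g,t)$ satisfies the second condition in (1) at every temperature. Assume that it also satisfies the first, and take $\beta_m=12d/\eta$. By (a), with probability at least $1-\delta$ the last archive contains a point of this basin with $\chi^2\le g\le t+\eta$. The list has $30nK$ entries, and its cost depends only polylogarithmically on $1/\eta$.

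For *profile likelihoods* we run once per bin, with the bin as the box $\Omega$ and $\beta_m=12d/\eta$. Suppose the infimum of $\chi^2$ over the bin equals that of a basin which is $K$-visible in this bin. Then, with probability at least $1-\delta$, the best archive point gives the profile value of $\chi^2$ to within $\eta$.

The potential $1/\chi^2$ admits no comparable bound, even for a single parabola. Take $\chi^2=1+|\theta|^2$ on $[-W,W]^d$ with $W\ge\sqrt d$. Here $g=\chi^2$ is 2-visible for $\beta_1=1/(1+dW^2)$. Start any chain that leaves $1/\chi^2$ invariant from a uniform point. Its density is initially at most $(1+dW^2)(2W)^{-d}/\chi^2$, and by invariance this remains true at all times.

The ball $|\theta|^2\le d$ holds more than half of the posterior and has volume at most $(2\pi e)^{d/2}$. The probability that any of $M$ chain points enters it is therefore at most

$$M\,(1+dW^2)\,(2.1/W)^d . \tag{29}$$

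A subsequent local fit would locate this minimum, but the likelihood map would stay empty there for exponentially many steps. The cost (7) is polynomial in $d$ and $\log W$.

Some polynomial dependence on $K$ is necessary for any method. Cut the box into $K$ congruent sub-boxes, and let $\chi^2$ vanish on one of them, chosen at random, and be infinite on the others. Then $g=\chi^2$ is $K$-visible. After $q$ evaluations and one final guess, any algorithm has found the basin with probability at most $(q+1)/K$.

## 5 Conclusions

A weighted Markov chain with restarts, a learned potential and stretch moves from an archive finds and weights every visible convex basin at polynomial cost. This replaces the exponential behaviour of the original SFitter potential. It also goes beyond earlier bounds for multimodal sampling, since it needs no common shape of the modes, no condition number, no starting points and no mixing outside the basin in question. The method yields a list of solutions, Bayesian maps and profile likelihoods with proven error bounds.

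The constants and powers in (7) are large. For a single convex well or a well-conditioned mixture of translates, the specialised bounds [11,15] have lower powers of $d$. The optimal power of $K$ lies between one and three. We have not tested the method numerically or determined $K$ for SPS1a, and solutions that violate (1) can still be missed.

## References

1. M. Rauch, R. Lafaye, T. Plehn, D. Zerwas, arXiv:0710.2822.
2. R. Lafaye, T. Plehn, M. Rauch, D. Zerwas, Eur. Phys. J. C **54** (2008) 617.
3. F. Feroz, M. P. Hobson, M. Bridges, Mon. Not. R. Astron. Soc. **398** (2009) 1601.
4. G. D. Martinez et al., Eur. Phys. J. C **77** (2017) 761.
5. T. Heimel, T. Plehn, N. Schmal, arXiv:2411.00942.
6. E. Marinari, G. Parisi, Europhys. Lett. **19** (1992) 451.
7. C. J. Geyer, E. A. Thompson, J. Am. Stat. Assoc. **90** (1995) 909; M. Biron-Lattes, T. Campbell, A. Bouchard-Côté, ibid. **120** (2025) 318.
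8. A. M. Ferrenberg, R. H. Swendsen, Phys. Rev. Lett. **63** (1989) 1195.
9. J. Goodman, J. Weare, Commun. Appl. Math. Comput. Sci. **5** (2010) 65.
10. C. J. F. ter Braak, J. A. Vrugt, Stat. Comput. **18** (2008) 435.
11. L. Lovász, S. Vempala, Proc. FOCS (2006) 57.
12. A. Belloni, T. Liang, H. Narayanan, A. Rakhlin, arXiv:1501.07242.
13. D. B. Woodard, S. C. Schmidler, M. Huber, Ann. Appl. Probab. **19** (2009) 617; Electron. J. Probab. **14** (2009) 780.
14. R. Ge, H. Lee, A. Risteski, arXiv:1812.00793.
15. Q. Zhou, arXiv:2511.00708.
16. H. Lee, M. Santana-Gijzen, arXiv:2405.19553.
17. S. Son, arXiv:2604.04823.
18. K. Chandrasekaran, D. Dadush, S. Vempala, Proc. SODA (2010).
19. S. S. Vempala, A. Wibisono, arXiv:2603.25622.
20. X. Cheng, B. Wang, J. Zhang, Y. Zhu, arXiv:2306.10506; K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, D. X. Wu, arXiv:2405.20849.
21. P. G. Doyle, J. L. Snell, *Random Walks and Electric Networks* (MAA, 1984).
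22. B. Klartag, *Logarithmic bounds for isoperimetry and slices of convex sets*, Ars Inveniendi Analytica (2023).
23. L. Lovász, S. Vempala, Random Struct. Algorithms **30** (2007) 307, Lemma 5.5.
24. V. N. Vapnik, A. Ya. Chervonenkis, Theory Probab. Appl. **16** (1971) 264.
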